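\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\Rinf{R_{\infty}}
\newcommand\ph{\varphi}
\newcommand\Nb{\mathcal N}
\newcommand\dH{d_{\mathrm{Haus}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Twisted conjugacy and solvable groups of finite rank]{Twisted conjugacy and quasi-isometry invariance for non-unimodular solvable groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

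\begin{document}

\begin{abstract}
A group has property $\Rinf$ when each of its automorphisms has infinitely many twisted conjugacy classes. Taback and Wong established this property throughout the quasi-isometry classes of the generalized solvable Baumslag-Solitar groups $\Gamma(S)$. We establish it throughout the quasi-isometry class of every finitely generated, non-unimodular, virtually solvable group of finite rank. This covers many groups which are not finitely presented. It also covers every elementary amenable group of type $FP_\infty$ which is not virtually polycyclic, and here $FP_\infty$ cannot be weakened to any $FP_n$. The proof shows that quasi-isometries coarsely preserve a commensurated polycyclic subgroup and its modular homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Nielsen theory sorts the fixed points of a selfmap $f$ of a compact manifold into classes, which are indexed by the twisted conjugacy classes of the endomorphism that $f$ induces on the fundamental group. The number of essential classes is the Nielsen number $N(f)$, a lower bound for the number of fixed points of every map homotopic to $f$. The number of all twisted conjugacy classes is the Reidemeister number $R(f)$. The latter is usually the more accessible of the two, and on spaces of Jiang type the equality $R(f)=\infty$ forces $N(f)=0$. This is one reason to look for groups with \emph{property $\Rinf$}, in which every automorphism has infinite Reidemeister number.

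Property $\Rinf$ is not preserved by quasi-isometries in general. The infinite dihedral group has it while $\Z$ does not, and lattices in Sol occur on both sides \cite{gw}. Dekimpe, Lins de Araujo and Santos Rego \cite{dls} pose the problem of deciding which members of a given quasi-isometry class have the property. Outside the amenable world the answer is often ``all of them''. This is so for non-elementary hyperbolic groups \cite{ll,fimsw}, for groups with infinitely many ends \cite{fimsw}, and for non-elementary generalized Baumslag-Solitar groups \cite{two2}.

Less is known for solvable groups. Taback and Wong \cite{two1} proved that every group quasi-isometric to
$$\Gamma(S)=\langle a,t_1,\dots,t_k \mid t_it_j=t_jt_i,\ t_i^{-1}at_i=a^{n_i}\rangle$$
has property $\Rinf$, where the $n_i>1$ are pairwise coprime. Their proof depends on the computation of the quasi-isometry group of $\Gamma(S)$ by Taback and Whyte \cite{tw}. Gon\c calves and Kochloukova \cite[Theorem 4.3]{gk} used the Bieri-Neumann-Strebel invariant to prove $\Rinf$ for all non-polycyclic nilpotent-by-abelian groups of type $FP_\infty$, and further solvable examples appear in \cite{ls,dls}. Those theorems concern the groups themselves, and do not address the other groups in their quasi-isometry classes.

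In this paper we treat whole quasi-isometry classes without describing their members. Call a virtually solvable group of finite rank \emph{non-unimodular} if some element acts on the rationalized abelian factors of a normal series with total determinant different from $\pm1$. Our main result, Theorem \ref{thm:main}, contains the following statement.

\begin{quote}\itshape
Let $\Gamma$ be a finitely generated, non-unimodular, virtually solvable group of finite rank. Then every finitely generated group quasi-isometric to $\Gamma$ has a nontrivial homomorphism to $\Q_{>0}$ which is invariant under all automorphisms, and therefore has property $\Rinf$.
\end{quote}

The hypothesis holds for every elementary amenable group of type $FP_\infty$ which is not virtually polycyclic (Corollary \ref{cor:fp}), so the theorem includes both of the results just quoted from \cite{two1} and \cite{gk}. It places no restriction on the derived length and does not require a finite presentation. Theorem \ref{thm:main} also applies to some groups of infinite rank, and to all endomorphisms with finite kernel and image of finite index.

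The homomorphism is the modular homomorphism of a commensurated subgroup. Its use for twisted conjugacy follows Levitt \cite[Proposition 2.7]{l}. The main work is to show that quasi-isometries preserve that subgroup (Theorem \ref{thm:cosets}). The closest earlier result is due to Margolis \cite{m2}, extending Farb-Mosher \cite{fm} and Mosher-Sageev-Whyte \cite{msw}. It gives such a conclusion for a commensurated coarse $PD_m$ subgroup $H$ of a group $\Gamma$ of type $F_{m+1}$, provided that $\Gamma/H$ has at least three ends. Our quotient spaces may have one end, and our groups may be only finitely generated. For related results on height functions and modular functions of horospherical products, see \cite{efw,d}.

We borrow two further ideas. One is to locate the stabilizer of a cohomology class by means of its mobility set, as Margolis does in \cite{m1}; to our knowledge this goes back to Kleiner. The other is a spectral sequence for commensurated subgroups, in the spirit of Kropholler \cite{k3}. What we add is a construction, at every scale, of a class whose stabilizer is commensurable with $H$, and a comparison of scales which takes the place of finiteness assumptions.

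\section{Background on twisted conjugacy classes and modular homomorphisms}

Let $\ph$ be an endomorphism of a group $G$. The \emph{$\ph$-twisted conjugacy classes} are the sets $\{gx\ph(g)^{-1} : g\in G\}$, and $R(\ph)$ denotes their number. We regard $\Q_{>0}$ as a group under multiplication.

\begin{lemma}\label{lemma:reid}
If $\Delta:G\to\Q_{>0}$ is a nontrivial homomorphism and $\Delta\circ\ph=\Delta$, then $R(\ph)=\infty$.
\end{lemma}

\begin{proof}
The function $\Delta$ is constant on each twisted conjugacy class, and its image is infinite.
\end{proof}

Two subgroups $A,B$ of a group $\Gamma$ are \emph{commensurable} if $A\cap B$ has finite index in both. In that case we put $[A:B]=[A:A\cap B]/[B:A\cap B]$. This relative index is invariant under conjugation and satisfies $[A:B][B:B']=[A:B']$. If $N$ is normal in $\Gamma$, then
\begin{equation}\label{eq:index}
[A:B]=[A\cap N:B\cap N]\,[AN/N:BN/N].
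\end{equation}
This is standard when $B\le A$, and follows in general by comparing $A$ and $B$ with $A\cap B$.

A subgroup $H\le\Gamma$ is \emph{commensurated} if it is commensurable with all its conjugates. Its \emph{modular homomorphism} is
$$\Delta_H:\Gamma\to\Q_{>0},\qquad \Delta_H(\gamma)=[H:\gamma H\gamma^{-1}].$$
By the properties above, $\Delta_H$ is a homomorphism and depends only on the commensurability class of $H$.

\section{Background on quasi-isometries and cohomology}

Finitely generated groups carry left-invariant word metrics. We write $\Nb_D$ for the $D$-neighborhood of a set and $\dH$ for Hausdorff distance. It is convenient to build a coarse inverse into the definition of a quasi-isometry.

\begin{definition}
Let $K\ge1$ and $C\ge0$. A map $f:X\to X'$ is a $(K,C)$-quasi-isometry if there is a map $\bar f:X'\to X$ such that $f\bar f$ and $\bar ff$ move points by at most $C$, and both $f$ and $\bar f$ send two points at distance $a$ to points at distance between $a/K-C$ and $Ka+C$.
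\end{definition}

\begin{lemma}\label{lemma:nbhd}
Let $\Gamma$ be finitely generated.
\begin{enumerate}
\item A subgroup $A$ lies in a bounded neighborhood of a subgroup $B$ if and only if $[A:A\cap B]<\infty$.
\item If $H$ is commensurated, then $\dH(xH,yH)$ is bounded in terms of $d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set lies in a bounded neighborhood of $B$ exactly when finitely many right cosets of $B$ cover it. Each such coset meets $A$ in the empty set or in a right coset of $A\cap B$. This gives (1). For (2), put $g=x^{-1}y$. Then $\dH(xH,yH)=\dH(H,gH)$, which is finite by (1) because $gH$ is within distance $d(1,g)$ of $gHg^{-1}$. Only finitely many $g$ have a given length.
\end{proof}

All coefficients below lie in the field $\F$ with two elements. Let $X$ be the vertex set of a connected, locally finite graph. Let $C_n(X,r)$ be the vector space whose basis consists of the ordered $(n+1)$-tuples in $X$ of diameter at most $r$, with the usual boundary map. The \emph{finitely supported} functions on these tuples form a cochain complex, whose cohomology we denote by $H^n_r(X)$ and call cohomology \emph{at scale $r$}. For $s\le r$ there is a restriction map $H^n_r(X)\to H^n_s(X)$, written $u\mapsto u|_s$. A possibly infinite sum $z$ of $(n+1)$-tuples of diameter at most $r$, with $\partial z=0$, is a \emph{locally finite cycle}. It has a well-defined pairing $\langle u,z\rangle\in\F$ with every $u\in H^n_r(X)$.

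A map $f:X\to X'$ with finite fibers, which sends sets of diameter at most $t$ to sets of diameter at most $r$, induces $f^*:H^n_r(X')\to H^n_t(X)$. Two such maps $f_0,f_1$ induce the same homomorphism if $d(f_0(x),f_1(y))\le r$ whenever $d(x,y)\le t$, by the prism homotopy. A group of isometries of $X$ acts on $H^n_r(X)$ by $\gamma u=(\gamma^{-1})^*u$.

Now let $G$ be a finitely generated group and $v\in H^n_t(G)$. The \emph{mobility set} $\Mob(v,R)$ consists of those $g\in G$ for which $v$ has a representative supported on tuples in $\Ball(g,R)$. It is invariant under left multiplication by $\Stab(v)$, and it contains $1$ when $R$ is large.

\begin{lemma}[compare \cite{m1}]\label{lemma:mob}
\
\begin{enumerate}
\item The set $\Mob(v,R)$ is a finite union of right cosets of $\Stab(v)$.
\item Let $f:G\to G'$ be a $(K,C)$-quasi-isometry, let $r\ge Kt+C$, and let $u\in H^n_r(G')$. Put $R^+=K(R+2C)$. If $f(g)\in\Nb_C(\Mob(u,R))$, then $g\in\Mob(f^*u,R^+)$, where $f^*u$ is taken at scale $t$.
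\end{enumerate}
\end{lemma}

\begin{proof}
Since $\F$ is finite, the classes having a representative supported in $\Ball(1,R)$ form a finite set $\mathcal E$. Now $g\in\Mob(v,R)$ if and only if $ge=v$ for some $e\in\mathcal E$. For each $e$, the set of such $g$ is empty or a right coset of $\Stab(v)$. This proves (1). In (2), the class $u$ has a representative supported in $\Ball(f(g),R+C)$, and the preimage of this ball lies in $\Ball(g,R^+)$.
\end{proof}

A commensurated subgroup $H$ of a finitely generated group $\Gamma$ has a \emph{quotient space} $Y=\Gamma/H$. This is the graph in which $\gamma H$ is joined to $\gamma aH$ for every $\gamma\in\Gamma$ and every generator $a$. It is connected, and it is locally finite because each double coset of $H$ is a finite union of left cosets. The group $\Gamma$ acts transitively on $Y$ by isometries, and the projection $\Gamma\to Y$ is $1$-Lipschitz. The stabilizer of any tuple in $Y$ is commensurable with $H$. In particular, every class in $H^p_r(Y)$ is fixed by a finite index subgroup of $H$.

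\begin{definition}\label{def:visible}
The commensurated subgroup $H$ is \emph{visible} if there are $p$ and $s_0$ with the following property: for every $r\ge s_0$ there is a class $w\in H^p_r(\Gamma/H)$ such that $\Stab(w|_{s_0})$ is commensurable with $H$.
\end{definition}

\section{Solvable groups of finite rank and a generalization}

A group has \emph{finite rank} if there is a bound on the number of elements needed to generate its finitely generated subgroups. Let $\Gamma$ be virtually solvable of finite rank. Choose a finite series of normal subgroups whose factors are abelian or finite, and let $V_1,\dots,V_k$ be the abelian factors tensored with $\Q$. The Hirsch length is $h(\Gamma)=\sum\dim V_i$. Conjugation makes $\Gamma$ act on each $V_i$, and we define
$$\chi_\Gamma:\Gamma\to\Q_{>0},\qquad \chi_\Gamma(\gamma)=\prod_i\left|\det(\gamma|_{V_i})\right|.$$
By the Schreier refinement theorem, $\chi_\Gamma$ does not depend on the series. If $B\le\Gamma$ and $h(B)=h(\Gamma)$, then intersecting the series with $B$ gives the same spaces $V_i$, so $\chi_B=\chi_\Gamma|_B$. We call $\Gamma$ \emph{non-unimodular} if $\chi_\Gamma$ is nontrivial. Since $\Q_{>0}$ is torsion-free, this condition is unaffected by passing to a subgroup of finite index. For example, $\chi_{\Gamma(S)}(t_i)=1/n_i$.

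\begin{lemma}\label{lemma:det}
Let $\Gamma$ be virtually solvable of finite rank, and let $N$ be a normal subgroup with $\Gamma/N$ abelian. If $H\le N$ is virtually polycyclic, is commensurated in $\Gamma$, and has $h(H)=h(N)$, then $\Delta_H=\chi_\Gamma$.
\end{lemma}

\begin{proof}
Use a series whose top factor is $\Gamma/N$. This factor contributes $1$ to $\chi_\Gamma$. Let $H_i$ be the subgroups that $H$ determines in the other factors. By \eqref{eq:index}, $\Delta_H(\gamma)=\prod[H_i:\gamma\cdot H_i]$. A finite factor contributes $1$, since $H_i$ and $\gamma\cdot H_i$ have the same order. In an abelian factor, $H_i$ is finitely generated and its image in $V_i$ is a lattice. The torsion subgroups of $H_i$ and $\gamma\cdot H_i$ have the same order, so the contribution is $|\det(\gamma|_{V_i})|$.
\end{proof}

\begin{lemma}\label{lemma:fp}
An elementary amenable group $\Gamma$ of type $FP_\infty$ is virtually solvable of finite rank, and is either virtually polycyclic or non-unimodular.
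\end{lemma}

\begin{proof}
By theorems of Kropholler \cite{k1,k2} and Baumslag-Bieri \cite{bb} (see also \cite{kmn}), $\Gamma$ is virtually solvable and is built from the trivial group by finitely many finite extensions and ascending HNN extensions. Both operations preserve finite rank. We induct on the number of steps, and finite extensions preserve both alternatives.

So let $\Gamma=\langle B,t\rangle$ be an ascending HNN extension with $tBt^{-1}\le B$, and put $N=\bigcup_i t^{-i}Bt^i$. Then $\Gamma/N\cong\Z$ and $h(N)=h(B)$, so $\chi_\Gamma|_B=\chi_N|_B=\chi_B$. If $B$ is non-unimodular, then so is $\Gamma$. Otherwise $B$ is virtually polycyclic, so $e=[B:tBt^{-1}]$ is finite and $B$ is commensurated. If $e=1$, then $\Gamma$ is virtually polycyclic. If $e>1$, then $\chi_\Gamma(t)=e\ne1$ by Lemma \ref{lemma:det}.
\end{proof}

Our arguments work for a wider class of groups, which allows a large torsion part.

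\begin{definition}
A finitely generated group $\Gamma$ is \emph{admissible} if $\Gamma=NP$, where
\begin{enumerate}
\item $N$ is normal and $\Gamma/N$ is abelian,
\item the finitely generated subgroups of $N$ are virtually polycyclic, of bounded Hirsch length, and
\item $P$ is a virtually polycyclic subgroup.
\end{enumerate}
\end{definition}

Let $N_0\le N$ be finitely generated of maximal Hirsch length. Any two such subgroups have finite index in the group they generate, so $N_0$ is commensurated in $\Gamma$. We call $\Gamma=NP$ \emph{non-unimodular} if $\Delta_{N_0}$ is nontrivial. By Lemma \ref{lemma:det}, this agrees with the earlier definition when $\Gamma$ is virtually solvable of finite rank.

The next lemma is a form of the known existence of nilpotent near supplements; see \cite{lr}. We include a proof.

\begin{lemma}\label{lemma:admissible}
A finitely generated virtually solvable group $\Gamma$ of finite rank has an admissible subgroup of finite index.
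\end{lemma}

\begin{proof}
By theorems of Robinson and Mal'cev, $\Gamma$ is minimax and virtually nilpotent-by-abelian \cite[Chapters 5 and 10]{lr}. So we may assume that $N\lhd\Gamma$ is nilpotent and $\Gamma/N$ is abelian. Among the finitely generated subgroups $P$ with $[\Gamma:NP]<\infty$, choose one of least Hirsch length. It suffices to show that $P$ is polycyclic. Put $M=N\cap P$ and $V=(M/[M,M])\otimes\Q$, a module over the abelian group $P/M$.

Suppose that $V$ has a nontrivial composition factor. As $P/M$ is abelian, $V$ then has an irreducible quotient $W$ on which $t-1$ is invertible for some $t\in P$. Pass to the quotient $\bar P$ of $P$ by the kernel of $M\to W$. The image $\bar M$ of $M$ is torsion-free abelian of finite rank, so $(t-1)\bar M$ has finite index in $\bar M$. Hence $\bar M$ has finitely many orbits under conjugation on the coset $\bar Mt$, and $\bar P$ permutes them. If $Z$ is the centralizer of $t$ in $\bar P$, it follows that $\bar MZ$ has finite index in $\bar P$. Also $Z\cap\bar M=1$, so $Z$ is finitely generated. Lifts of its generators generate a subgroup $P_1\le P$ with $[\Gamma:NP_1]<\infty$ and $h(P_1)\le h(P)-\dim W$. This contradicts the choice of $P$.

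Thus $P$ acts unipotently on $V$. It therefore acts unipotently on the rationalized lower central factors of $M$, which are quotients of tensor powers of $V$. If $T$ is the torsion subgroup of $M$, we conclude that $P/T$ is finitely generated nilpotent, and hence finitely presented. So $T$ is the normal closure in $P$ of finitely many elements. Being nilpotent and generated by elements of bounded order, $T$ has finite exponent. Having finite rank, it is finite. Therefore $P$ is polycyclic.
\end{proof}

We can now produce the subgroup which quasi-isometries will preserve.

\begin{proposition}\label{prop:visible}
An admissible group $\Gamma=NP$ has a visible, commensurated, virtually polycyclic subgroup $H$ with $\Delta_H=\Delta_{N_0}$.
\end{proposition}

\begin{proof}
\emph{The subgroup.} Since $\Gamma/N$ is finitely generated abelian, there is a subgroup $L$ which is maximal among the locally virtually polycyclic subgroups containing $N$. It is normal. Finite extensions of $L$ are locally virtually polycyclic, so $\Gamma/L$ is torsion-free, say $\Gamma/L=\Z^j$. The finitely generated subgroups of $L$ have bounded Hirsch length. Choose one, $H$, of maximal Hirsch length, and large enough that
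$$N_0\le H,\qquad P\cap L\le H,\qquad \Gamma=\langle H,P\rangle .$$
Then $H$ has finite index in every finitely generated subgroup of $L$ containing it. The same holds for its conjugates, so $H$ is commensurated. Since $H\cap N$ is commensurable with $N_0$ and $\Gamma/N$ is abelian, \eqref{eq:index} gives $\Delta_H=\Delta_{N_0}$.

The $P$-conjugates of $H$ generate a normal subgroup $L_1\le L$ with $\Gamma=L_1P$. Hence $L=L_1(P\cap L)=L_1$, that is, these conjugates generate $L$.

If $j=0$, then $H$ has finite index and is trivially visible. Assume $j\ge1$, put $Y=\Gamma/H$, and define
$$\pi:Y\to\Z^j,\quad \pi(\gamma H)=\gamma L,\qquad\qquad \sigma:\Z^j\to Y,\quad \sigma(bL)=bH\quad(b\in P).$$
The map $\sigma$ is well defined because $P\cap L\le H$. The map $\pi$ is $\Gamma$-equivariant and $\sigma$ is $P$-equivariant, so both are Lipschitz. Every $y\in Y$ has the form $l\sigma(x)$ with $l\in L$ and $x=\pi(y)$, and $\pi(l\sigma(x))=x$ for all $l$ and $x$.

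\emph{The cycles.} Let $z$ be the sum of all tuples
$$(x,\ x+e_{\tau(1)},\ x+e_{\tau(1)}+e_{\tau(2)},\ \dots,\ x+e_1+\dots+e_j),$$
where $x\in\Z^j$ and $\tau$ is a permutation of $\{1,\dots,j\}$. This is the fundamental cycle of the standard triangulation of $\R^j$, and it is translation invariant. So $\sigma_*z$ is a $P$-invariant locally finite cycle in $Y$ at some scale $s_0$. For $l\in L$, put $z_l=l\,\sigma_*z$. Then
\begin{equation}\label{eq:sheets}
(l_0b)\,z_l=z_{l_0blb^{-1}}\qquad(l_0,l\in L,\ b\in P).
\end{equation}

Let $\theta:\Z\to\F$ be the indicator function of the positive integers. For points $x^0,\dots,x^j$ of $\Z^j$, define
$$\omega(x^0,\dots,x^j)=\prod_{i=1}^j\big(\theta(x^{i-1}_i)+\theta(x^i_i)\big).$$
This is a cup product of $j$ coboundaries, so it satisfies the cocycle identity on all tuples. It is nonzero on exactly one term of $z$, the one with $x=0$ and $\tau$ the identity.

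\emph{The class.} Fix $r\ge s_0$. Choose $\rho$ so that $\pi$ sends sets of diameter at most $r$ to sets of diameter at most $\rho$, and put $Q=[-\rho,\rho]^j\cap\Z^j$. Let $E$ be the subgroup generated by all $l\in L$ such that $d(\sigma(x),l\sigma(x'))\le r$ for some $x,x'\in Q$. Since $Y$ is locally finite, these $l$ form finitely many cosets of conjugates of $H$. So $E$ is finitely generated. It contains the stabilizer of $\sigma(x)$ for each $x\in Q$, necessarily with finite index. In particular $[E:H]<\infty$, and the set $U=E\,\sigma(Q)$ is finite.

Suppose that $l\sigma(x')$, with $l\in L$ and $x'\in Q$, is within distance $r$ of a point $e\sigma(x)$ of $U$. Then $e^{-1}l\in E$, so $l\in E$. This shows two things:
\begin{enumerate}
\item[(i)] a point of $\pi^{-1}(Q)$ within distance $r$ of $U$ belongs to $U$;
\item[(ii)] for $l\in L$, we have $l\sigma(0)\in U$ if and only if $l\in E$.
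\end{enumerate}
On tuples of diameter at most $r$, define
$$c(y_0,\dots,y_j)=1_U(y_0)\,\omega(\pi y_0,\dots,\pi y_j).$$
This cochain is finitely supported. To see that it is a cocycle, take a $(j+2)$-tuple of diameter at most $r$ such that $\pi^*\omega$ is nonzero on one of its faces. For each $i$, its image under $\pi$ contains a point with $i$-th coordinate at most $0$ and a point with $i$-th coordinate at least $1$. So the whole tuple lies in $\pi^{-1}(Q)$. By (i), $1_U$ is constant on it, and the cocycle identity for $c$ follows from that for $\omega$. Let $w\in H^j_r(Y)$ be the class of $c$. By (ii),
\begin{equation}\label{eq:pairing}
\langle w|_{s_0},z_l\rangle=1_E(l)\qquad(l\in L).
\end{equation}

\emph{The stabilizer.} Suppose that $\gamma=l_0b$ fixes $w|_{s_0}$, where $l_0\in L$ and $b\in P$. By \eqref{eq:sheets} and \eqref{eq:pairing}, an element $l\in L$ lies in $E$ if and only if $l_0blb^{-1}$ does. Taking $l=1$ gives $l_0\in E$, and it follows that $b$ normalizes $E$. Commutators in $P$ lie in $P\cap L\le E$, so $b$ normalizes every $P$-conjugate of $E$. These conjugates generate $L$. Thus $L$ is a directed union of virtually polycyclic subgroups normalized by $b$, and $\langle L,b\rangle$ is locally virtually polycyclic. By the maximality of $L$, we have $b\in P\cap L\le E$.

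Hence $\Stab(w|_{s_0})\le E$. This stabilizer also contains a finite index subgroup of $H$, so it is commensurable with $H$.
\end{proof}

\section{Quasi-isometries preserve the cosets of a visible subgroup}

Throughout this section, $\Gamma$ is finitely generated, $H$ is a commensurated virtually polycyclic subgroup of Hirsch length $m$, and $Y=\Gamma/H$. We first compare the cohomology of $Y$ with that of $\Gamma$. Up to a change of scale, they differ only by a shift of $m$ in degree.

We use the following standard facts \cite[Chapters III and VIII]{br}. A virtually polycyclic group $H'$ of Hirsch length $m$ is of type $FP_\infty$, and $H^q(H',\F H')$ is $\F$ for $q=m$ and zero otherwise. If $H''\le H'$ has finite index, then restriction together with the projection $\F H'\to\F H''$ gives the Shapiro isomorphism $H^m(H',\F H')\cong H^m(H'',\F H'')$.

\begin{lemma}\label{lemma:shift}
Let $p\ge0$ and $n=m+p$. There are $\Gamma$-equivariant maps $\alpha_r:H^p_r(Y)\to H^n_r(\Gamma)$ which commute with restriction and have the following property. For each $s$ there are $r\ge s$ and an equivariant map $\beta:H^n_r(\Gamma)\to H^p_s(Y)$ such that $\alpha_s\beta$ and $\beta\alpha_r$ are the restriction maps from scale $r$ to scale $s$.
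\end{lemma}

\begin{proof}
Let $\Lambda=\F\Gamma$, $A(r)=C_*(Y,r)$ and $B(r)=C_*(\Gamma,r)$. The unions $A(\infty)$ and $B(\infty)$ are resolutions of the trivial module $\F$.

For a nonnegative chain complex $M$ of left $\Lambda$-modules, let $\Ext^n(M,\Lambda)$ be the cohomology of the total complex $\Hom_\Lambda(M,I)$, where $I$ is an injective resolution of $\Lambda$. This is invariant under chain homotopies and quasi-isomorphisms. It does not change if the terms of $M$ in degrees above $n+1$ are discarded. We let $\gamma\in\Gamma$ act on it through right multiplication by $\gamma^{-1}$ on $\Lambda$. Since $B(r)$ is finitely generated and free in each degree, $\Ext^n(B(r),\Lambda)=H^n_r(\Gamma)$. We claim that
\begin{equation}\label{eq:ext}
\Ext^{m+p}(A(r),\Lambda)=H^p_r(Y),
\end{equation}
equivariantly and compatibly with restriction.

Let $\Omega$ be a $\Gamma$-set with finitely many orbits, whose stabilizers $\Gamma_x$ are commensurable with $H$. The permutation module $\F\Omega$ is of type $FP_\infty$. For a single orbit,
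\begin{equation}\label{eq:orbit}
\Ext^q_\Lambda(\F[\Gamma/\Gamma_x],\Lambda)=H^q(\Gamma_x,\Lambda)=\bigoplus_{\Gamma_x\gamma}H^q(\Gamma_x,\F[\Gamma_x\gamma]),
\end{equation}
which vanishes unless $q=m$. For $x\in\Omega$, restricting to $\Gamma_x$ and to $\F x$, and then projecting $\Lambda$ to $\F\Gamma_x$, defines a map
$$\ev_x:\Ext^m_\Lambda(\F\Omega,\Lambda)\to H^m(\Gamma_x,\F\Gamma_x)=\F .$$
There is no ambiguity in the last identification, as a line over $\F$ has only one nonzero vector. Conjugation gives $\ev_{\gamma x}(\gamma\xi)=\ev_x(\xi)$. So by \eqref{eq:orbit}, sending $\xi$ to the function $x\mapsto\ev_x(\xi)$ identifies $\Ext^m_\Lambda(\F\Omega,\Lambda)$ equivariantly with the finitely supported functions on $\Omega$. If $\eta:\Omega\to\Omega'$ is a map of such $\Gamma$-sets, the Shapiro isomorphism for $\Gamma_x\le\Gamma_{\eta x}$ gives $\ev_x(\eta^*\xi)=\ev_{\eta x}(\xi)$. Thus $\eta^*$ corresponds to the pullback of functions.

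Apply this to the sets of tuples in $Y$ of diameter at most $r$, to their face maps, and to the inclusions between scales. The spectral sequence
$$E_1^{p,q}=\Ext^q_\Lambda(A_p(r),\Lambda)\Longrightarrow\Ext^{p+q}(A(r),\Lambda)$$
is concentrated in the row $q=m$, and this row is the finitely supported cochain complex of $Y$ at scale $r$. This proves \eqref{eq:ext}. Define $\alpha_r=\kappa^*$, where $\kappa:B(r)\to A(r)$ is induced by the projection $\Gamma\to Y$.

Now fix $s$. Each term of $A(s)$ is of type $FP_\infty$. Resolving the terms and forming iterated mapping cones, we obtain a quasi-isomorphism $\epsilon:\widetilde A\to A(s)$, where $\widetilde A$ is a nonnegative complex of finitely generated free modules. Since $B(s)$ is free, there is a chain map $\tilde\kappa:B(s)\to\widetilde A$ with $\epsilon\tilde\kappa\simeq\kappa$. Since $B(\infty)$ is a resolution, there is an augmentation-preserving chain map $\zeta:\widetilde A\to B(\infty)$. Any two augmentation-preserving maps from a free complex to a resolution are homotopic. Hence $\zeta\tilde\kappa$ is homotopic to the inclusion $B(s)\to B(\infty)$, and $\kappa\zeta$ is homotopic to $\epsilon:\widetilde A\to A(\infty)$.

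Restrict these maps and homotopies to the subcomplexes of $B(s)$ and $\widetilde A$ in degrees at most $n+1$. These subcomplexes are finitely generated, so the restrictions take values in $B(r)$ and $A(r)$ for some $r\ge s$. Put $\beta=(\epsilon^*)^{-1}\zeta^*$. Then $\alpha_s\beta=(\zeta\tilde\kappa)^*$ and $\beta\alpha_r=(\epsilon^*)^{-1}(\kappa\zeta)^*$ are the restriction maps.
\end{proof}

\begin{corollary}\label{cor:classes}
If $H$ is visible, there are $n$ and $s$ such that the following hold.
\begin{enumerate}
\item For every $r\ge s$ there is $u\in H^n_r(\Gamma)$ such that both $\Stab(u)$ and $\Stab(u|_s)$ are commensurable with $H$.
\item For every $t$ there is $t'\ge t$ such that each class in the image of $H^n_{t'}(\Gamma)\to H^n_t(\Gamma)$ is fixed by a finite index subgroup of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $p$ and $s_0$ from Definition \ref{def:visible}, and put $n=m+p$. Applying Lemma \ref{lemma:shift} to $s_0$ gives $s\ge s_0$ and $\beta:H^n_s(\Gamma)\to H^p_{s_0}(Y)$. For $r\ge s$, let $w\in H^p_r(Y)$ be as in Definition \ref{def:visible}, and put $u=\alpha_r(w)$. Then $\beta(u|_s)=w|_{s_0}$, so
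$$\Stab(w)\le\Stab(u)\le\Stab(u|_s)\le\Stab(w|_{s_0}).$$
The outer groups are commensurable with $H$, which proves (1). For (2), apply Lemma \ref{lemma:shift} to $t$. It gives $t'$ such that the restriction map factors equivariantly through $H^p_t(Y)$, where every class is fixed by a finite index subgroup of $H$.
\end{proof}

\begin{theorem}\label{thm:cosets}
Let $H$ be a visible, commensurated, virtually polycyclic subgroup of a finitely generated group $\Gamma$.
\begin{enumerate}
\item For all $K,C$ there is $D$ such that $\dH(\psi(\gamma H),\psi(\gamma)H)\le D$ for every $(K,C)$-quasi-isometry $\psi:\Gamma\to\Gamma$ and every $\gamma\in\Gamma$.
\item Every finitely generated group $G$ quasi-isometric to $\Gamma$ has a commensurated subgroup $J$ such that, for every quasi-isometry $f:G\to\Gamma$,
\begin{equation}\label{eq:cosets}
\sup_{g\in G}\ \dH(f(gJ),f(g)H)<\infty .
\end{equation}
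\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a construction used in both parts. Fix $K$ and $C$. Take $n$ and $s$ from Corollary \ref{cor:classes}, put $t=Ks+C$, take $t'$ from part (2) of that corollary, and put $r=Kt'+C$. Choose $u\in H^n_r(\Gamma)$ as in part (1) of the corollary, and choose $R$ with $1\in\Mob(u,R)$. These choices depend only on $K$ and $C$.

Let $f:G\to\Gamma$ be a $(K,C)$-quasi-isometry with $f(1)=1$. Define
$$v=f^*u\in H^n_t(G),\qquad J_f=\Stab_G(v).$$
The map $f\bar f$ is within $C$ of the identity and $r\ge s+2C$, so $\bar f^*v=u|_s$ in $H^n_s(\Gamma)$. By Lemma \ref{lemma:mob}(2) we have $1\in\Mob(v,R^+)$, and therefore $J_f\subset\Mob(v,R^+)$. For $g\in J_f$, the point $\bar f(f(g))$ is within $C$ of $g$. The same lemma, applied to $\bar f$, gives $f(g)\in\Mob(u|_s,R^{++})$. By Lemma \ref{lemma:mob}(1), this set lies in a bounded neighborhood of $\Stab(u|_s)$, and hence of $H$. Thus
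\begin{equation}\label{eq:upper}
f(J_f)\subset\Nb_{D_1}(H),\qquad\text{where $D_1$ depends only on $K$ and $C$.}
\end{equation}
In the other direction, let $\gamma\in\Stab(u)\subset\Mob(u,R)$. Then $f(\bar f(\gamma))$ is within $C$ of $\gamma$, so $\bar f(\gamma)\in\Mob(v,R^+)$. This set lies in a bounded neighborhood of $J_f$. So $\Stab(u)$, and hence $H$, lies in a bounded neighborhood of $f(J_f)$. Together with \eqref{eq:upper}, this gives
\begin{equation}\label{eq:haus}
\dH(f(J_f),H)<\infty .
\end{equation}

We now prove (1). Apply the construction with $G=\Gamma$ and $f=\psi$, assuming for the moment that $\psi(1)=1$. The pullback of $u$ is already defined at scale $t'$, so by Corollary \ref{cor:classes}(2) the group $J_\psi$ contains a finite index subgroup of $H$. Moreover $v$ has a representative supported in $\Ball(1,R^+)$, so there are only finitely many possibilities for $v$ as $\psi$ varies. By Lemma \ref{lemma:nbhd}(1), $H\subset\Nb_{D_2}(J_\psi)$ with $D_2$ independent of $\psi$. Now \eqref{eq:upper} gives $\psi(H)\subset\Nb_{D_3}(H)$, where $D_3=D_1+KD_2+C$.

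For arbitrary $\psi$ and $\gamma$, we apply this to the map $x\mapsto\psi(\gamma)^{-1}\psi(\gamma x)$ and obtain
$$\psi(\gamma H)\subset\Nb_{D_3}(\psi(\gamma)H).$$
The same inclusion holds for $\bar\psi$. So $\bar\psi(\psi(\gamma)H)$ lies within $D_3$ of $\bar\psi\psi(\gamma)H$, and hence uniformly close to $\gamma H$ by Lemma \ref{lemma:nbhd}(2). Applying $\psi$, we see that $\psi(\gamma)H$ lies in a uniform neighborhood of $\psi(\gamma H)$. This proves (1).

For (2), fix a quasi-isometry $f_0:G\to\Gamma$ with $f_0(1)=1$, and put $J=J_{f_0}$. Let $f:G\to\Gamma$ be any quasi-isometry. The maps $\psi_g(x)=f(g\,\bar f_0(x))$, for $g\in G$, are quasi-isometries of $\Gamma$ with constants independent of $g$. Write $\approx$ when two sets are at Hausdorff distance bounded independently of $g$. Then
$$f(gJ)\approx\psi_g(f_0(J))\approx\psi_g(H)\approx\psi_g(1)H\approx f(g)H .$$
The four steps use, in order, the fact that $\bar f_0f_0$ is close to the identity, equation \eqref{eq:haus}, part (1), and Lemma \ref{lemma:nbhd}(2). This is \eqref{eq:cosets}.

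Finally, any two left cosets of $H$ are at finite Hausdorff distance. By \eqref{eq:cosets}, the same is true of $J$. Hence $\dH(gJg^{-1},J)<\infty$ for each $g$, and $J$ is commensurated by Lemma \ref{lemma:nbhd}(1).
\end{proof}

\section{Property $\Rinf$ is a quasi-isometry invariant for non-unimodular groups}

We next show that a quasi-isometry which preserves cosets also preserves the modular homomorphism, up to a bounded factor. The reason is that the modular homomorphism measures the size of a coset relative to the subgroup.

\begin{lemma}\label{lemma:volume}
Let $J\le G$ and $H\le\Gamma$ be commensurated subgroups of finitely generated groups, with $H$ amenable. If a quasi-isometry $f:G\to\Gamma$ satisfies \eqref{eq:cosets}, then $\log\Delta_H\circ f-\log\Delta_J$ is bounded on $G$.
\end{lemma}

\begin{proof}
Let $\mathcal R_H$ be the family of subsets of $\Gamma$ which lie in a bounded neighborhood of $H$, and define $\mathcal R_J$ similarly. These families are closed under finite unions, subsets and right translations. They contain the left cosets of $H$ and of $J$, respectively. Choose a right-invariant, finitely additive probability measure $\mu_0$ on $H$, and put
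$$\mu(A)=\sum_{H\gamma}\mu_0(A\gamma^{-1}\cap H)\qquad(A\in\mathcal R_H).$$
The sum is finite and does not depend on the coset representatives. The function $\mu$ is finitely additive and invariant under right translation, and $\mu(H)=1$. Decomposing into right cosets of $H\cap\gamma H\gamma^{-1}$ gives
\begin{equation}\label{eq:mu}
\mu(\gamma H)=\mu(\gamma H\gamma^{-1})=\Delta_H(\gamma)^{-1}\mu(H).
\end{equation}
Also, if $A\subset\Nb_D(A')$ with $A'\in\mathcal R_H$, then $\mu(A)\le|\Ball(1,D)|\,\mu(A')$.

The fibers of $f$ have bounded size, so there is a partition $G=G_1\sqcup\dots\sqcup G_k$ with $f$ injective on each part. For $A\in\mathcal R_J$ we have $f(A)\in\mathcal R_H$, and we define
$$\nu(A)=\sum_{i=1}^k\mu(f(A\cap G_i)).$$
Then $\nu$ is finitely additive and $\mu(f(A))\le\nu(A)\le k\,\mu(f(A))$. Moreover $\nu(A)=\mu(f(A))$ whenever $f$ is injective on $A$.

We check that $\nu$ is right invariant. Given $g\in G$, the element $f(a)^{-1}f(ag)$ takes finitely many values as $a$ varies. So $A$ splits into finitely many pieces $A'$ on which $f$ is injective and this element has a constant value $\gamma$. Then $f$ is injective on $A'g$, and
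$$\nu(A'g)=\mu(f(A')\gamma)=\mu(f(A'))=\nu(A').$$
It follows, exactly as in \eqref{eq:mu}, that $\nu(gJ)=\Delta_J(g)^{-1}\nu(J)$.

On the other hand, by \eqref{eq:cosets} the numbers $\nu(gJ)$, $\mu(f(gJ))$ and $\mu(f(g)H)=\Delta_H(f(g))^{-1}$ agree up to multiplicative constants independent of $g$. Taking $g=1$ shows that $\nu(J)>0$, and the lemma follows.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated group satisfying one of the following conditions:
\begin{enumerate}
\item $\Gamma$ is virtually solvable, of finite rank, and non-unimodular;
\item $\Gamma$ is admissible and non-unimodular;
\item $\Gamma$ has a visible, commensurated, virtually polycyclic subgroup $H$ with $\Delta_H$ nontrivial.
\end{enumerate}
Let $G$ be a finitely generated group quasi-isometric to $\Gamma$. Then there is a nontrivial homomorphism $\Delta:G\to\Q_{>0}$ such that $\Delta\circ\ph=\Delta$ for every endomorphism $\ph$ of $G$ with finite kernel and image of finite index. Every such $\ph$ has $R(\ph)=\infty$. In particular, $G$ has property $\Rinf$.
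\end{theorem}

\begin{proof}
We may replace $\Gamma$ by a subgroup of finite index. So Lemmas \ref{lemma:admissible} and \ref{lemma:det} reduce case (1) to case (2), and Proposition \ref{prop:visible} reduces case (2) to case (3).

In case (3), let $J\le G$ be the subgroup given by Theorem \ref{thm:cosets}, and put $\Delta=\Delta_J$. Fix a quasi-isometry $f:G\to\Gamma$. By Lemma \ref{lemma:volume}, the function $\log\Delta_H\circ f-\log\Delta$ is bounded. Since $\log\Delta_H$ is Lipschitz and unbounded, and $f$ is coarsely onto, $\Delta$ is nontrivial.

An endomorphism $\ph$ as in the statement is a quasi-isometry of $G$. So \eqref{eq:cosets} holds for $f\circ\ph$ as well as for $f$, with the same subgroup $J$. Lemma \ref{lemma:volume} now shows that both
$$\log\Delta_H(f(\ph(g)))-\log\Delta(g)\qquad\text{and}\qquad\log\Delta_H(f(\ph(g)))-\log\Delta(\ph(g))$$
are bounded functions of $g$. Their difference $\log\Delta\circ\ph-\log\Delta$ is a bounded homomorphism $G\to\R$, and so is zero. Lemma \ref{lemma:reid} gives $R(\ph)=\infty$.
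\end{proof}

Combining this with Lemma \ref{lemma:fp}, we obtain the following.

\begin{corollary}\label{cor:fp}
Let $\Gamma$ be an elementary amenable group of type $FP_\infty$ which is not virtually polycyclic. Then every finitely generated group quasi-isometric to $\Gamma$ has property $\Rinf$.
\end{corollary}

Besides the groups $\Gamma(S)$, the theorem applies to the following examples.
\begin{enumerate}
\item The group of invertible upper triangular $n\times n$ matrices, $n\ge2$, over a ring of $S$-integers in a number field, provided that some prime is inverted. A unit $a$ of norm different from $\pm1$ gives an element $\mathrm{diag}(a,1,\dots,1)$ on which $\chi_\Gamma\ne1$.
\item The group $\big(\sum_{i\in\Z}M^i\Z^d\big)\rtimes_M\Z$, for any $M\in GL_d(\Q)$ with $|\det M|\ne1$. This includes $\Z[\frac16]\rtimes_{2/3}\Z$, which is not finitely presented.
\item The admissible group $BS(1,2)\times(\Z/60\wr\Z)$. By an observation of Erschler \cite{e}, it is quasi-isometric to $BS(1,2)\times(A_5\wr\Z)$. So the group $G$ in Theorem \ref{thm:main} need not be virtually solvable.
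\end{enumerate}

Theorem \ref{thm:main} makes no assertion about unimodular groups, many of which do have property $\Rinf$. Its hypothesis cannot simply be dropped, however, even if virtually polycyclic groups are excluded. We close with an example which shows this, and shows also that $FP_\infty$ cannot be replaced by $FP_n$ in Corollary \ref{cor:fp}.

\begin{proposition}
For each $n\ge1$ there is a non-polycyclic metabelian group of finite rank and type $FP_n$ which does not have property $\Rinf$.
\end{proposition}

\begin{proof}
Let $A=\{a\in\Z^{n+1}:\sum a_i=0\}$ act on $M=\Z[\frac12]^{n+1}$ by the matrices $D_a=\mathrm{diag}(2^{a_0},\dots,2^{a_n})$, and let $\Gamma=M\rtimes A$. The complement of the Bieri-Strebel invariant of $M$ consists, up to a global sign, of the classes of the $n+1$ coordinate functions on $A$. Any $n$ of these are linearly independent, and so lie in an open hemisphere. For metabelian groups of finite rank, this condition implies type $FP_n$ by \AA berg's theorem \cite{a}.

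Let $T$ permute the coordinates cyclically. Since $TD_a=D_{Ta}T$, the formula $\ph(x,a)=(2Tx,Ta)$ defines an automorphism of $\Gamma$. The map $1-T$ is injective on $A$, so it has finite cokernel. Hence there is a finite subset of $A$ such that every twisted conjugacy class contains some $(x,a)$ with $a$ in that subset. Twisted conjugation by $y\in M$ sends $(x,a)$ to $(x+(1-2D_aT)y,\,a)$. Because $(D_aT)^{n+1}$ is the identity, $1-2D_aT$ is nonsingular, and so has finite cokernel on $M$. Therefore $R(\ph)<\infty$.
\end{proof}

\end{document}
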